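\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand\g{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\PP{\mathbb P^1}
\newcommand\C{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\bs{\bar\sigma}

\begin{document}
\title{Rigid local systems with exceptional monodromy}
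\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Dettweiler and S.~Reiter found rigid local systems of rank seven with monodromy group $G_2$, and suggested that no other tame rigid local system has exceptional monodromy. We prove this. More generally, $F_4$, $E_6$, $E_7$, and $E_8$ are never simple factors of the monodromy group of a tame irreducible rigid local system on the line.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ka}, N.~Katz proved that twists and middle convolutions generate all irreducible rigid local systems on the punctured line from those of rank one. These operations act on local monodromy by explicit rules. The global monodromy group, however, can change completely at every step, so it is a separate problem to decide which groups occur.

For the hypergeometric equations ${}_nF_{n-1}$, only classical Lie algebras appear \cite{BH}. M.~Dettweiler and S.~Reiter \cite{DR} constructed and classified the rigid local systems of rank seven with monodromy group $G_2$, and used them to obtain motives of type $G_2$. In the introduction to the preprint version, they call these ``the first -- and maybe the only'' tame rigid sheaves whose monodromy group is an exceptional simple group.

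Larger exceptional groups were realized by other methods, with wild or irregular ramification in \cite{FG,HNY} and with tame ramification in \cite{Yu}. Those constructions are based on a weaker kind of rigidity, in which only deformations inside the exceptional group are considered.

In this paper, we answer the question of Dettweiler and Reiter: their examples are the only ones. The proof covers all representations, and the monodromy group need not be simple or connected. There are two steps.

\begin{enumerate}
\item We compute the trace of the Casimir operator on the cohomology of $\End(\cL)$. For rigid $\cL$, this expresses a fixed constant as a sum of local terms, each of which is a sum of squares (Proposition~\ref{pp:trace}). We get a bound on every local monodromy separately.
\item Some local monodromy has a large centralizer, and few such elements satisfy the bound. We exclude the remaining cases by applying the Euler--Poincar\'e formula to summands of $\End(\cL)$. This use of the formula goes back to L.~Scott \cite{Sc}; see also \cite{DTZ,DR}.
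\end{enumerate}

All calculations can be checked by hand. The longest one, for $E_6$, is recorded in Table~\ref{tb:E6}.

\section{Main results}

We work over $\C$. Tame $l$-adic sheaves are treated in Section~\ref{sc:ladic}.

\subsection{Rigidity}
A local system $\cL$ on $j:U=\PP-\{x_1,\dots,x_r\}\hookrightarrow\PP$ is given by a vector space $V$ and operators $A_1,\dots,A_r$ on $V$ with product $1$. Its \emph{monodromy group} is the Zariski closure of the group that they generate. We call $\cL$ \emph{rigid} if the $GL(V)$-conjugacy classes of the $A_i$ determine $\cL$. By \cite[Theorem~1.1.2]{Ka}, an irreducible $\cL$ is rigid exactly when
$$H^1(\PP,j_*\End(\cL))=0.$$

\subsection{Main theorem}

\begin{THEOREM}\label{th:main}
Let $\cL$ be an irreducible rigid local system with monodromy group $G\subset GL(V)$. Suppose $\g$ is a simple ideal of $\Lie(G)$ of exceptional type. Then $\g$ has type $G_2$, and every non-trivial irreducible $\g$-submodule of $V$ has dimension $7$.
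\end{THEOREM}

\begin{corollary}\label{co:main}
If the monodromy group of an irreducible rigid local system is an exceptional simple group, then the group is $G_2$ and the rank is $7$. Thus the classification in \cite[Theorem~1.3.1]{DR} covers all such local systems. \qed
\end{corollary}

\section{Tuples of automorphisms and the Casimir operator}

In this section, $\g$ is any simple Lie algebra, and $n=\dim\g$. Long roots have square length $2$, $\theta$ is the highest root, and simple roots are numbered as in Bourbaki. Let $V_\lambda$ be the irreducible module with highest weight $\lambda=\sum\lambda_i\omega_i\ne0$. The Casimir operator acts on it by $C(\lambda)=(\lambda,\lambda+2\rho)$, and
$$\tr(X^2\mid V_\lambda)=\iota\,(X,X),\qquad \iota=C(\lambda)\dim V_\lambda/n .$$

\subsection{Euler--Poincar\'e formula}
A \emph{dense tuple} is a sequence $g_1,\dots,g_r$ in $\Aut(\g)-\{1\}$ with product $1$, such that the Zariski closure $\Gamma$ of the group it generates contains all inner automorphisms. Clearly, $r\ge3$. A $\Gamma$-module $N$ defines a local system, and
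\begin{equation}\label{eq:EP}
\chi(N):=2\dim N-\sum_i\codim N^{g_i}=2\dim N^\Gamma-\dim H^1(\PP,j_*N).
\end{equation}
If $\Gamma$ fixes the isomorphism class of $V_\lambda$, it acts on the quotient $\End(V_\lambda)$ of the enveloping algebra $U(\g)$.

\begin{definition}
A dense tuple is \emph{$\lambda$-rigid} if $\Gamma$ fixes the class of $V_\lambda$ and $\chi(N)=0$ for all submodules $N\subset\fsl(V_\lambda)$.
\end{definition}

Put $f(g)=\dim\g^g$. For a $\lambda$-rigid tuple, $\chi(\g)=0$, so
\begin{equation}\label{eq:f}
\sum_i(n-f(g_i))=2n,\qquad \max_if(g_i)\ge\frac{r-2}{r}\,n\ge\frac n3.
\end{equation}

\begin{proposition}\label{pp:reduction}
Let $\cL$ be irreducible and rigid with monodromy group $G\subset GL(V)$. Let $\g\subset\Lie(G)$ be a simple ideal, and suppose $V_\lambda$ occurs in $V$. Then $\Aut(\g)$ contains a $\lambda$-rigid tuple.
\end{proposition}
\begin{proof}
The stabilizer $G'\subset G$ of the pair $(\g,V_\lambda)$ has finite index. The algebra $\End(V_\lambda)$ is a direct factor of the image of $U(\g)$ in $\End(V)$, so $\fsl(V_\lambda)$ is a $G'$-submodule of $\End(V)$. Its translates by $G/G'$ are linearly independent. Indeed, translates attached to different ideals have no common $\Lie(G)$-constituent, and those attached to the same ideal lie in different direct factors. Hence the induced module is a summand of $\End(V)$ without invariants.

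Let $C\to\PP$ be the branched cover defined by $G'$. By rigidity, $H^*(C,j_*\fsl(V_\lambda))=0$. The Euler--Poincar\'e formula for $\g$ on $C$ then shows that $C$ has genus at most one. In genus one, all local monodromies on $\g$ would be trivial, and the monodromy on $\g$ would be abelian. So $C\simeq\PP$, and we take the non-trivial local monodromies of $\g$ on $C$.
\end{proof}

\subsection{Local invariants}\label{sc:local}
Let $g=su\in\Aut(\g)$ be the Jordan decomposition. Include $\log u$ in an $\fsl_2$-triple in $\g^s$ with neutral element $h$ (so $h=0$ if $u=1$). Choose a Cartan subalgebra $\ft\subset\g^s$ containing $h$.

Suppose $g$, or a lift of $g$, acts on a $\g$-module $V$. Let $V(\zeta,k)$ be the subspace on which $s=\zeta$ and $h=k$, and let $d_{\zeta,k}$ be its dimension. We call the spaces
$$V(\zeta,k-1)\oplus V(\zeta,k)\qquad(k\ge1)$$
the \emph{parts} of $g$. The dimension of this part is the number of Jordan blocks of size at least $k$ with eigenvalue $\zeta$. Therefore,
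$$\dim V^g=d_{1,0}+d_{1,1},\qquad z(g):=\dim\End(V)^g=\sum_{\text{parts }P}(\dim P)^2.$$
The virtual module $\Sym^2V-\Lambda^2V$ has weights $2\mu$, where $\mu$ runs over the weights of $V$. Hence
$$t(g):=\dim(\Sym^2V)^g-\dim(\Lambda^2V)^g=d_{1,0}+d_{-1,0}.$$
In particular, if $V$ is a $\Gamma$-module with $\chi(V)=0$, then
\begin{equation}\label{eq:adams}
\chi(\Sym^2V)-\chi(\Lambda^2V)=\sum_i\bigl(d_{-1,0}(g_i)-d_{1,1}(g_i)\bigr).
\end{equation}

The \emph{type} of $s$ is the root system of $\g^s$. The possible types are given by the proper subdiagrams of the affine Dynkin diagram, twisted if $s$ is outer \cite[Chapter~8]{Kac}. For unipotent classes and their dimensions, we refer to \cite{CM}. We also need two known results.

\begin{proposition}[{\cite{Vi}}]\label{pp:Vinberg}
Let $\mathfrak k=\bigoplus\mathfrak k_i$ be a graded reductive Lie algebra. For a $\mathbb Z/m$-grading, $\dim\mathfrak k_1\le\dim\mathfrak k_0+\rk(\mathfrak k)/\varphi(m)$, where $\varphi$ is Euler's function. For an inner $\mathbb Z$-grading, $\dim\mathfrak k_1\le\dim\mathfrak k_0$. \qed
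\end{proposition}

Thus $d_{1,1}\le d_{1,0}$ for $V=\g$. Also, let $s$ be inner and $\zeta\ne\pm1$. Taking for $\mathfrak k$ the sum of the $\zeta^i$-eigenspaces of $s$, we see that the $\zeta$-eigenspace has dimension at most $f(s)+\rk(\g)/2$.

\begin{proposition}[{\cite{PRV}}]\label{pp:PRV}
Let $N$ be a finite-dimensional $\g$-module with zero weight space $N_0$, and let $e_i$ be the simple root vectors. Taking the matrix coefficient at the highest weight vector gives an isomorphism
$$(N\otimes\End(V_\lambda))^\g\simeq\{v\in N_0: e_i^{\lambda_i+1}v=0\text{ for all }i\}.$$\qed
\end{proposition}

This isomorphism commutes with the diagram automorphisms that fix $\lambda$ and act on $N$. Its right-hand side grows with $\lambda$. So if $\lambda-\mu$ is dominant and $\Gamma$ fixes the class of $V_\mu$, every $\lambda$-rigid tuple is $\mu$-rigid.

\subsection{Trace formula}
Let $V=V_\lambda$. For a $\ft$-stable subspace $P\subset V$, let $c(P)\in\ft^*$ be the sum of its weights. Set
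$$\sigma(g)=\sum_{\text{parts }P}|c(P)|^2\ge0.$$

\begin{proposition}\label{pp:trace}
Suppose a dense tuple fixes the class of $V=V_\lambda$. Decompose $\End(V)=\bigoplus N$ into irreducible $\Gamma$-modules, and put $w_N=C(\lambda)-C(N)/2$, where $C(N)$ is the Casimir eigenvalue on $N$. Then
$$\sigma(g)=\sum_Nw_N\dim N^g\quad(g\in\Gamma),\qquad \sum_i\sigma(g_i)=\sum_Nw_N\chi(N).$$
In particular, a $\lambda$-rigid tuple satisfies
\begin{equation}\label{eq:trace}
\sum_i\sigma(g_i)=2C(\lambda).
\end{equation}
\end{proposition}
\begin{proof}
Let $X_a$ and $X^a$ be dual bases of $\g$, and put $\Omega(A)=\sum X_aAX^a$. The Casimir operator on $\End(V)$ is $2C(\lambda)-2\Omega$, so $\Omega$ acts on $N$ by $w_N$. Hence $\sum w_N\dim N^g$ is the trace of $\Omega$ on
$$\bigoplus_{\zeta,k}\Bigl(\End V(\zeta,k)\oplus\Hom\bigl(V(\zeta,k),V(\zeta,k+1)\bigr)\Bigr).$$

Let $c_{\zeta,k}(X)$ be the trace of the diagonal block of $X\in\g$ on $V(\zeta,k)$. This functional is invariant under $s$ and $\ft$, so it lies in $\ft^*$ and equals $c(V(\zeta,k))$. Adding the traces of the diagonal blocks of $\Omega$, we get
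$$\sum_{\zeta,k}\bigl(|c_{\zeta,k}|^2+(c_{\zeta,k},c_{\zeta,k+1})\bigr)=\frac12\sum_{\zeta}\sum_{k\in\mathbb Z}|c_{\zeta,k-1}+c_{\zeta,k}|^2.$$
The Weyl element of the $\fsl_2$-triple exchanges the terms $k$ and $1-k$, so this is $\sigma(g)$. The second formula follows from \eqref{eq:EP}, because $\sum w_N\dim N=\sigma(1)=0$.
\end{proof}

Projecting the vectors $c(P)$ to a line gives lower bounds for $\sigma$. If $g$ is semisimple and $0\ne H\in\ft$ is real, then
\begin{equation}\label{eq:ss}
\sigma(g)\ge\iota\sum_{\text{eigenspaces }P}\frac{\tr(H\mid P)^2}{\tr(H^2\mid V)}.
\end{equation}
If $g$ is not semisimple, we project to $h$ and obtain
\begin{equation}\label{eq:nss}
\sigma(g)\ge\frac1{|h|^2}\sum_{\zeta}\sum_{k\in\mathbb Z}\bigl(k^2d_{\zeta,k}^2+k(k+1)d_{\zeta,k}d_{\zeta,k+1}\bigr)\ge\iota.
\end{equation}
All terms of this sum are non-negative.

\section{Proof of Theorem~\ref{th:main}}

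\subsection{Outline of proof}
By Proposition~\ref{pp:reduction}, it suffices to rule out $\lambda$-rigid tuples for exceptional $\g$ when $(\g,\lambda)\ne(G_2,\omega_1)$. Fix such a tuple. There are four cases.

\emph{Case I:} $\g=E_8$; or $\g=E_7$ and $\lambda_7=0$; or $\g=E_6$ and $\Gamma$ is disconnected; or $\g=F_4$ and $\lambda_4=0$; or $\g=G_2$. Then $\End(V_\lambda)$ contains most constituents of $\End(\g)$, and we can work in the adjoint representation (Proposition~\ref{pp:I}).

\emph{Case II:} $\g=E_7$ and $\lambda_7>0$. The tuple is $\omega_7$-rigid. The trace formula forces some $g_i$ to be an involution, which is incompatible with the possible values of $t$ (Proposition~\ref{pp:II}).

\emph{Case III:} $\g=E_6$ and $\Gamma$ is connected. We show that the tuple is $\omega_1$-rigid. Again some $g_i$ is an involution, and we compare the possible values of $f$ and $z$ at the other points (Proposition~\ref{pp:III}).

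\emph{Case IV:} $\g=F_4$ and $\lambda_4>0$. The tuple is $\omega_4$-rigid. We embed $F_4$ in $E_6$ and use \eqref{eq:adams} (Proposition~\ref{pp:IV}).

\subsection{Details of the proof: Case I}
For exceptional $\g$, there are decompositions into irreducible modules \cite{De}
$$\Lambda^2\g=\g\oplus X,\qquad\Sym^2\g=\C\oplus Y\oplus V_{2\theta}.$$
For $E_8,E_7,E_6,F_4,G_2$, respectively,
$$C(\theta)=60,\ 36,\ 24,\ 18,\ 8,\qquad C(Y)=96,\ 56,\ 36,\ 26,\ 28/3.$$

\begin{lemma}\label{lm:constituents}
In Case I, $\chi(X)=\chi(V_{2\theta})=0$.
\end{lemma}
\begin{proof}
We have $(\lambda,\theta)\ge2$, so $e_\theta^2\ne0$ on $V_\lambda$. Hence the multiplication map $\Sym^2\g\to\End(V_\lambda)$ is injective on $V_{2\theta}$.

For $X$, we use Proposition~\ref{pp:PRV}. Choose $i$ with $\lambda_i>0$; for $G_2$, take $i=2$ if possible. Grade $\g$ by the coefficient of $\alpha_i$. For $E_6$, use instead the sum of the coefficients over the orbit of $i$ under the diagram automorphism. The top degree is at least $2$.

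Let $A\in\mathfrak{so}(\g)=\Lambda^2\g$ act in degree $k$ by a scalar $a_k$, where $a_{-k}=-a_k$. Then $A$ has weight zero, is fixed by the diagram automorphism, and is killed by the simple root vectors of degree zero. Its component in $X$ is non-zero unless $a_k$ is linear in $k$. If $e$ is a simple root vector of degree one, then $e^m\cdot A$ equals $(\ad e)^m$ times an $m$-th difference of $(a_k)$, up to sign. We need a non-linear sequence with $e^{\lambda_i+1}\cdot A=0$.

If $\alpha_i$ is long, $(\ad e)^2$ vanishes outside degree $-1$, so $e^2\cdot A=0$ for every odd sequence. If $\g=F_4$ and $i=3$, the $\alpha_3$-strings of length three are centered in degrees $0,\pm1,\pm3$, and we take $(a_1,\dots,a_4)=(0,0,1,2)$. If $\g=G_2$ and $i=1$, then $\lambda_1\ge2$, and $(a_1,a_2,a_3)=(0,1,3)$ gives $e^3\cdot A=0$.
\end{proof}

In the rest of this subsection, all local invariants refer to $V=\g$, and $\bs=\sigma/\iota=\sigma/C(\theta)$. We have $w_Y>0$, and $\chi(Y)\le0$ by \eqref{eq:EP}. So Proposition~\ref{pp:trace} gives
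\begin{equation}\label{eq:budget}
\sum_i\bs(g_i)\le2.
\end{equation}
Put $b(g)=z(g)-nf(g)=\sum_P\dim P\,(\dim P-f(g))$. By \eqref{eq:f} and \eqref{eq:adams},
\begin{equation}\label{eq:kappa}
\sum_ib(g_i)=\sum_i\bigl(d_{-1,0}(g_i)-d_{1,1}(g_i)\bigr)=2+\chi(Y)\le2.
\end{equation}

\begin{lemma}\label{lm:small}
Suppose $g$ is not semisimple. Then $\bs(g)>1$. If also $\bs(g)\le2$, then $f(g)\le2D$ and $d_{1,1}\le D$, where
$$D=12,\ 11,\ 10,\ 6,\ 2\qquad\text{for}\quad E_8,\ E_7,\ E_6,\ F_4,\ G_2.$$
If $g$ is an outer automorphism of $E_6$, one can take $D=8$.
\end{lemma}
\begin{proof}
If $\bs(g)=1$, both inequalities in \eqref{eq:nss} are equalities. Then every weight that is positive on $h$ forms a part by itself and is proportional to $h$. This is impossible in an irreducible root system of rank at least two.

For the second claim, it suffices to bound $f$, because $d_{1,1}\le d_{1,0}$. In $G_2$, the non-semisimple classes with $f>4$ are the two classes of root elements. For them, $(d_{1,1},d_{1,2},d_{1,3})$ is $(4,1,0)$ or $(2,1,2)$, and \eqref{eq:nss} gives $\bs\ge7/2$ or $\bs\ge5/2$.

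Now let $\g\ne G_2$, and let $\g_k$ be the $k$-eigenspace of $h$. Let $n_0$ be the number of roots $\gamma$ of the reductive algebra $\g(1,0)$. Counting the $\ft$-weights $0$ and $\gamma$ in $\End\g(\zeta,k)$, we get
$$\sum_\zeta d_{\zeta,k}^2\ge\dim\g_k+\sum_\gamma\rk(\ad e_\gamma\mid\g_k).$$
The closure of the adjoint orbit of $e_\gamma$ in the Levi subalgebra $\g_0$ contains a root vector $e_\alpha$ of $\g$. Replacing $e_\gamma$ by $e_\alpha$ does not increase these ranks, and
$$\sum_kk^2\rk(\ad e_\alpha\mid\g_k)=\sum_{\beta,\ \beta+\alpha\text{ roots}}\beta(h)^2=p\,|h|^2.$$
The last equality holds because $h\in\alpha^\perp$, and the stabilizer of $\alpha$ in the Weyl group is irreducible on $\alpha^\perp$. Taking the trace of this quadratic form gives $p=12,8,6$ for $E_8,E_7,E_6$, and $p=5$ or $6$ for $F_4$. By \eqref{eq:nss}, $\bs\ge1+n_0p/C(\theta)$, with $p=5$ for $F_4$. Since $n_0$ is even, $n_0\le4$, and $n_0\le2$ for $F_4$. Finally, $f\le2d_{1,0}=2(\dim\ft+n_0)$.
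\end{proof}

\begin{proposition}\label{pp:I}
Case I does not occur.
\end{proposition}
\begin{proof}
By \eqref{eq:budget} and Lemma~\ref{lm:small}, at most one $g_i$ is not semisimple. Then \eqref{eq:kappa} gives
\begin{equation}\label{eq:minus}
\sum_id_{-1,0}(g_i)\le D+2.
\end{equation}
Involutions have $d_{-1,0}\ge112,54,26,16,8$ in the five types, so no $g_i$ is an involution. Write $f_1\ge f_2\ge\cdots$ for the numbers $f(g_i)$.

Suppose $g$ is semisimple and not an involution, and $\g^g$ is a Levi subalgebra of corank one. Let $\delta_k$ be the dimension of degree $k$ in the corresponding grading. If the top degree is at most two, the eigenspace that contains degree $1$ can contain in addition only degree $-2$. So \eqref{eq:ss} gives
$$\bs(g)\ge(\delta_1-2\delta_2)^2/(\delta_1+4\delta_2).$$
We need the following instances:
$$\begin{array}{c|l}
\g&\text{type and }(\delta_1,\delta_2)\\ \hline
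E_8&E_7\ (56,1),\quad D_7\ (64,14)\\
E_7&E_6\ (27,0),\quad D_6\ (32,1),\quad A_6\ (35,7),\quad D_5+A_1\ (32,10)\\
E_6&D_5\ (16,0)\\
F_4&C_3\ (14,1),\quad B_3\ (8,7)
\end{array}$$
The bound is $2$ for $D_5+A_1$ and $1$ for $B_3$. In all other instances it exceeds $2$, so these types do not occur.

\emph{Type $E_8$.} The only remaining type with $f\ge83$ is $E_6+A_2$. So $f_1=86$, $r=3$, and $f_2\ge81$. If $f_2=86$, then $f_3=76$, but no type has this dimension. Otherwise $f_2=82$, and the type is $E_6+A_1$, with $(\delta_1,\delta_2,\delta_3)=(54,27,2)$. Then $\bs\ge48^2/180>2$.

\emph{Type $E_7$.} The remaining types with $f\ge45$ are $D_5+A_1$ and $D_5$. For $D_5$, let $H$ be a coroot orthogonal to it. The four half-spin submodules of $\g$ have distinct eigenvalues, since \eqref{eq:minus} excludes the eigenvalue $-1$. On each of these four eigenspaces, $|\tr H|\ge14$. So $\bs\ge4\cdot14^2/72>2$. Hence $f_1=49$, $r=3$, and $\bs=0$ at the other two points. This forces $f_2=43$ and $f_3=41$, but no type has dimension $41$.

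\emph{Type $E_6$.} No class with $f>36$ remains, so $r=3$ and exactly two of the $g_i$ are outer. A semisimple outer automorphism that is not an involution has $f\le24$. Every outer automorphism has $d_{-1,0}\ge2$, as one sees on the centralizer of $\ft$. By \eqref{eq:kappa}, some $g_i$ is not semisimple. If it is inner, $\sum f_i\le24+24+20$. If it is outer, $\sum f_i\le36+24+16$. Both sums are less than $78$.

\emph{Type $F_4$.} The type $A_3+A_1$ has $d_{-1,0}=18$, so the only remaining type with $f\ge18$ is $B_3$. Thus $f_1=22$ and $r=3$. This point has $\bs\ge1$, so all $g_i$ are semisimple, and $0\le\sum b(g_i)=\sum d_{-1,0}(g_i)\le2$. At this point, $b\le2\cdot15\cdot(15-22)=-210$. At the other two points, all eigenspaces have dimension at most $f+2$ by Proposition~\ref{pp:Vinberg}. They contribute at most $2(104-30)=148$, a contradiction.

\emph{Type $G_2$.} Here $\sum b(g_i)\ge-2$. The only remaining type with $f\ge6$ is $A_2$, for which $f=8$ and $b=-30$. So $(f_i)$ is $(8,4,2)$ or $(8,8,8,4)$.

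If $f=4$, all parts have dimension at most $5$. Indeed, eigenvalues other than $\pm1$ come in pairs. Parts with eigenvalue $-1$ have dimension at most $4$: either \eqref{eq:minus} applies, or $u\ne1$ acts on the module $4\otimes2$ of $A_1+A_1$. Thus $b\le10$.

If $f=2$ and $g$ is semisimple, the parts have dimension at most $3$, except that the $(-1)$-eigenspace may have dimension $4$. If $f=2$ and $g$ is not semisimple, then $u$ is regular in $\g^s$. It has at most six Jordan blocks on $\g/\g^s$, and at most two on the $(-1)$-eigenspace of $s$, so all parts have dimension at most $3$. In both cases $b\le16$. Hence $\sum b(g_i)\le-4$, a contradiction.
\end{proof}

\subsection{Details of the proof: Case II}
Now $V$ is the $56$-dimensional module of $E_7$. Then $\iota=12$ and $2C(\omega_7)=57$. The invariants $\sigma$ and $t$ do not depend on the lift of $g$ to the simply connected group.

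\begin{lemma}\label{lm:E7}
Suppose $g\ne1$, $f(g)\ge45$, and $\sigma(g)\le57$. Then $g$ is an involution, and $(f,t)=(63,0)$ or $(69,56)$.
\end{lemma}
\begin{proof}
Suppose $g$ is not semisimple. The sum in \eqref{eq:nss} equals $\sum\mu(h)\mu'(h)$, taken over the pairs of weights with $\mu(s)=\mu'(s)$ and $(\mu-\mu')(h)\in\{0,1\}$. A root $\gamma$ is a difference $\mu-\mu'$ in twelve ways, namely $\mu=\gamma/2+\nu$, where $\nu$ is a weight of the vector representation of $D_6=\gamma^\perp$. The sum of $\mu(h)\mu'(h)$ over these twelve pairs is $2|h|^2-4\gamma(h)^2$.

Let $n_k$ be the number of roots of $\g^s$ with $\gamma(h)=k$. Then
$$\sigma(g)\ge12+2n_0+(2-4/|h|^2)\,n_1,\qquad f(g)=7+n_0+n_1.$$
Since $n_1\le n_0+7$, we have $n_0\ge16$. If $|h|^2\ge4$, then $\sigma\ge5+f+n_0\ge66$. Otherwise $h$ is a coroot of a simple factor of $\g^s$, and $n_1=2k-4$, where $k$ is the Coxeter number of this factor. If $k\le9$, then $n_0\ge24$. If $k\ge10$, the factor is $D_6$, $E_6$, or $E_7$, and $n_0\ge26$. In both cases $\sigma\ge60$.

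So $g$ is semisimple. The types $A_7$ and $D_6+A_1$ give the two involutions. For the other types with $f\ge45$, we apply \eqref{eq:ss} to a central element $H\in\g^s$:
$$\begin{array}{c|l|c|c}
\text{type}&\text{eigenvalues of $H$ on $V$}&\tr(H\mid P)\ge&\sigma\ge\\ \hline
E_6&(\pm1)^{27},\ \pm3&24&192\\
D_6&(\pm1)^{12},\ 0^{32}&12&144\\
A_6&(\pm1)^{21},\ (\pm3)^7&21&63\\
D_5,\ D_5+A_1&(\pm1)^{16},\ 0^{20},\ (\pm2)^2&12&72
\end{array}$$
Here $P$ is the eigenspace of $s$ that contains degree $1$, and we use $P$ and its dual. Weights that differ by a root outside $\g^s$ lie in different eigenspaces. This gives the third column, and shows that $P$ is different from its dual.
\end{proof}

The weights of the $27$-dimensional module of $E_6$ correspond to the lines on a cubic surface. Two weights differ by a root exactly when the lines are skew. Each line lies in five triangles, two meeting lines are met by exactly one more line, and the weights of a triangle add up to zero.

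\begin{proposition}\label{pp:II}
Case II does not occur.
\end{proposition}
\begin{proof}
By \eqref{eq:trace} and Lemma~\ref{lm:E7}, each number $133-f(g_i)$ is $64$, $70$, or at least $90$. Their sum is $266$. It follows that $r=3$ and that some $g_i$ is one of the two involutions. Since $\chi(\Sym^2V)=0$ and $\chi(\Lambda^2V)=2$, we have $\sum t(g_i)=54$. So the involution has $t=0$, and the other two values of $t$ add up to $54$.

The number $t(g)$ is the size of the set $F$ of weights with $\mu(s)^2=1$ and $\mu(h)=0$. Suppose $\mu\in F$. The weights $\nu$ with $(\mu,\nu)=1/2$ correspond to the $27$ lines, and each triangle adds up to $\mu$. Let $S$ be the set of these $\nu$ that lie in $F$. Then $t=2+2|S|$. If $S$ contains two lines of a triangle, it contains the third. This has two consequences.

First, $|S|$ is odd or $|S|\le6$. Indeed, if $S$ contains a triangle, its other lines are paired by the triangles through its sides. Otherwise $S$ consists of pairwise skew lines.

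Second, $|S|=27$ or $|S|\le17$. Indeed, a line outside $S$ meets at least five lines outside $S$, one in each of its triangles. Applying this to two meeting lines outside $S$, we find ten lines outside $S$.

Thus $t=56$ or $t\le36$, and $t$ is divisible by $4$ when $t>14$. Two such numbers cannot add up to $54$.
\end{proof}

\subsection{Details of the proof: Case III}
Now $V$ is the $27$-dimensional module of $E_6$, and $\End(V)=\C\oplus\g\oplus Y$. The numbers $w_N$ are $52/3$, $16/3$, and $-2/3$. By Proposition~\ref{pp:trace},
$$\tau(g):=\tfrac32\sigma(g)=9f(g)+27-z(g)\ge0,$$
and an $\omega_1$-rigid tuple satisfies $\sum\tau(g_i)=52$.

We need to know $z(g)$ when $f(g)=12$ or $f(g)\ge16$. Decompose $V$ into irreducible $\g^s$-modules, and call two constituents \emph{joined} if $s$ has the same eigenvalue on them. Suppose $u$ has $m_k(N)$ Jordan blocks of size at least $k$ on a constituent $N$. Then
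\begin{equation}\label{eq:z}
z(g)=\sum_N\sum_km_k(N)^2+2\sum_{\{N,N'\}\text{ joined}}\ \sum_km_k(N)m_k(N').
\end{equation}

\begin{lemma}\label{lm:join}
No simple factor of $\g^s$ acts non-trivially on two joined constituents. Joined constituents are of one of the following kinds:
\begin{enumerate}
\item a one-dimensional module and the standard module of $\fsl_k$ $(1\le k\le5)$ or of $\mathfrak{so}_{2k}$ $(2\le k\le5)$;
\item the standard modules of $\fsl_2$ and $\fsl_k$ $(2\le k\le5)$, or of $\fsl_3$ and $\fsl_3$.
\end{enumerate}
An eigenspace has at most two constituents, unless it consists of three one-dimensional ones.
\end{lemma}
\begin{proof}
Weights of two joined constituents cannot differ by a root, for this root would belong to $\g^s$. So each line of one meets each line of the other. In other words, the scalar products between their weights are all equal, which gives the first claim.

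The ten lines that meet a given line form the vector representation of its stabilizer $D_5$; this gives (1). If both constituents have dimension at least two, neither contains two meeting lines. Two skew lines have five transversals and three skew lines have three; this gives (2). The last claim holds because two meeting lines have only one common transversal.
\end{proof}

\begin{lemma}\label{lm:table}
Let $g\ne1$ be inner, with $f(g)=12$ or $f(g)\ge16$. Then $(f(g),z(g))$ is as in Table~\ref{tb:E6}.
\end{lemma}

\begin{table}[ht]
\footnotesize
\renewcommand\arraystretch{1.2}
\begin{tabular}{|p{3.1cm}|p{2.1cm}|p{6.3cm}|}
\hline
Type of $s$; dimensions of the constituents&$u=1$: $f,z$&$u\ne1$: class of $u$, followed by $f,z$\\ \hline
$E_6$; $27$&&
$(A_1)$~56,477; $(2A_1)$~46,371; $(3A_1)$~38,315; $(A_2)$~36,297; $(A_2{+}A_1)$~32,251; $(2A_2)$~30,211; $(A_2{+}2A_1)$~28,231; $(A_3)$~26,197; $(2A_2{+}A_1)$~24,191; $(A_3{+}A_1)$~22,175; $(D_4(a_1))$~20,171; $(A_4)$~18,133; $(D_4)$~18,135; $(A_4{+}A_1)$~16,127; $(E_6(a_3))$~12,99\\ \hline
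$D_5$; $16,10,1$&46,377*&
$(2^2)$~32,245*; $(3)$~30,211*; $(2^4)$~26,191*; $(32^2)$~22,163*; $(3^2)$~20,153*; $(3^22^2)$~18,129*; $(5)$~18,117*; $(3^3)$~16,115/123; $(53)$~12,91*\\ \hline
$A_5{+}A_1$; $15,6{\cdot}2$&38,369&
$({-}|2)$~36,297; $(2|{-})$~28,241; $(2|2)$~26,199; $(2^2|{-})$~22,187; $(2^2|2)$~20,163; $(2^3|{-})$~20,171; $(3|{-})$~20,153; $(2^3|2)$~18,153; $(3|2)$~18,133; $(32|{-})$~16,127; $(3^2|2)$~12,99; $(4|2)$~12,91; $(42|{-})$~12,91\\ \hline
$A_5$; $15,6,6$&36,297&
$(2)$~26,189; $(2^2)$~20,147; $(2^3)$~18,135; $(3)$~18,117; $(3^2)$~12,83; $(4)$~12,77\\ \hline
$D_4$; $8^3,1^3$&30,243*&$(2^2)$~20,159*; $(3)$~18,133*; $(3^2)$~12,99*\\ \hline
$A_4{+}A_1$; $10,5{\cdot}2,5,2$&28,229/249&
$({-}|2)$~26,187*; $(2|{-})$~20,163*; $(2|2)$~18,129*; $(2^2|{-})$~16,115/127; $(3|2)$~12,89*; $(32|{-})$~12,87*\\ \hline
$A_4$; $10,5^3,1^2$&26,197*&$(2)$~18,127*; $(3)$~12,81*\\ \hline
$3A_2$; $(3{\cdot}3)^3$&24,243&
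$(2|{-}|{-})$~20,171; $(3|{-}|{-})$~18,135; $(2|2|{-})$~16,125; $(2|2|2)$~12,105; $(3|3|{-})$~12,73\\ \hline
$A_3{+}2A_1$; $(4{\cdot}2)^2,6,2{\cdot}2,1$&22,181/189/193&
$({-}|2|{-})$~20,153*; $({-}|2|2)$~18,119*; $(2|{-}|{-})$~16,117/125; $(2|2|2)$~12,87*; $(2^2|2|{-})$~12,91*; $(3|{-}|{-})$~12,85*\\ \hline
$2A_2{+}A_1$; $3{\cdot}3,(3{\cdot}2)^2,3^2$&20,171/189&
$({-}|{-}|2)$~18,153*; $(2|{-}|{-})$~16,115/127; $(3|{-}|2)$~12,73*; $(2|2|{-})$~12,95*\\ \hline
$A_3{+}A_1$; $4{\cdot}2,6,4^2,2^2,1$&20,185/169*&$({-}|2)$~18,133*; $(2|2)$~12,95*; $(2^2|{-})$~12,99*\\ \hline
$A_3$; $6,4^4,1^5$&18,149*&$(2)$~12,97*\\ \hline
$2A_2$; $3{\cdot}3,3^6$&18,$135{+}18k$, $k\le3$&$(3|{-})$~12,81*\\ \hline
$A_2{+}2A_1$; $(3{\cdot}2)^2,2{\cdot}2,3^2,2^2,1$&16,115 or 121--147&$({-}|2|2)$~12,81*; $(2|{-}|{-})$~12,99*\\ \hline
$A_2{+}A_1$; $3{\cdot}2,3^4,2^3,1^3$&&$({-}|2)$~12,89*\\ \hline
$4A_1$; $(2{\cdot}2)^6,1^3$&&$(2|{-}|{-}|{-})$~12,99*\\ \hline
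$A_2$; $3^6,1^9$&12,105*&\\ \hline
$3A_1$; $(2{\cdot}2)^3,2^6,1^3$&12,109*/111/ 115/119/123&\\ \hline
\end{tabular}
\medskip
\caption{Classes in $E_6$. A star marks an upper bound, and slashes separate alternatives; we do not claim that all of them occur. Exponents denote repetition, and $a{\cdot}b$ is a tensor product of standard modules. In classical factors, $u$ is given by its Jordan blocks of size greater than one, with a dash for the identity. Classes are listed up to permutation of isomorphic factors and triality.}
\label{tb:E6}
\end{table}

\begin{proof}
The rows are all the types with $\dim\g^s\ge12$. In each row, we list the unipotent classes of $\g^s$ with the required centralizer dimensions. For the first row, the Jordan blocks are given in \cite{La}. In the other rows, the constituents are standard modules, their exterior squares and tensor products, and half-spin modules. Their Jordan blocks are read off from the eigenvalues of $h$. We then apply \eqref{eq:z}, allowing all joins permitted by Lemma~\ref{lm:join}.

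For instance, take the type $A_4+A_1$ and $u=(2^2|{-})$. The sequences $(m_k)$ are $(6,3,1)$, $(6,4)$, $(3,2)$, and $(2)$, so the first sum in \eqref{eq:z} is $115$. Only the last two constituents can be joined, which adds $12$.

Three entries with $u=1$ need a further argument.

\emph{Type $A_2+2A_1$.} Without joins, $z=115$. Embed the type in $D_5$ as $\mathfrak{gl}_3\oplus\mathfrak{so}_4$. The two-dimensional constituents lie in the half-spin module, so they are skew to the fixed line and cannot be joined to it. Every other join adds at least $6$, and together they add at most $32$.

\emph{Type $A_3+A_1$.} Without joins, $z=141$. Embed the type in $D_5$ as $\mathfrak{so}_6\oplus\mathfrak{gl}_2$. The eigenvalues of $s$ on the constituents of dimensions $1,6,2,8,4$ have the form $a^{-4}$, $a^2$, $a^2y^{\pm1}$, $a^{-1}$, $a^{-1}y^{\pm1}$. If both four-dimensional constituents are joined to two-dimensional ones, then $a^6=1$. In that case the constituents of dimensions $1$ and $6$ are joined too, and $z=185$. Otherwise $z\le141+16+12$.

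\emph{Type $3A_1$.} Without joins, $z=75$, and always $z\le123$. Each join adds a multiple of $4$, except for a join of two one-dimensional constituents. If there is such a join, $z\le75+24+8+2$.
\end{proof}

\begin{corollary}\label{co:involution}
Let $g_1,\dots,g_r$ be non-trivial inner automorphisms of $E_6$ such that $\sum(78-f(g_i))=156$ and $\sum\tau(g_i)\le52$. Then $r=3$, and one of the $g_i$ is the involution of type $A_5+A_1$. The other two have
$$(f,f')=(28,12),\ (24,16),\ (22,18),\text{ or }(20,20).$$
\end{corollary}
\begin{proof}
According to the table, a class with $f\ge26$ and $\tau\le52$ either is this involution, with $f=38$, or has $f=28$ and $\tau\ge30$. The latter can happen only once. So each number $78-f(g_i)$ is $40$, or $50$ (at most once), or an even number between $54$ and $72$. The claim follows.
\end{proof}

\begin{proposition}\label{pp:III}
Case III does not occur.
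\end{proposition}
\begin{proof}
Choose $i$ with $\lambda_i>0$. The grading of $V$ defined by $\omega_i$ has at least three pieces. An operator that is scalar on each piece commutes with $e_j$ for $j\ne i$. It is killed by $(\ad e_i)^2$, because $V$ is minuscule. Apply Proposition~\ref{pp:PRV} to $N=\End(V)$ and $\omega_i$. The summands $\C$ and $\g$ contribute one dimension each, so $Y$ occurs in $\End(V_{\omega_i})$. Hence the tuple is $\omega_1$-rigid.

Corollary~\ref{co:involution} now applies. We have $\sum z(g_i)=27^2+2$, and the involution has $z=369$. So the other two points satisfy $z+z'=362$. The table allows the following values:
$$\begin{array}{c|l|l}
(f,f')&z&z'\\ \hline
(28,12)&229,\ 231,\ 241,\ 249&\le111,\ 115,\ 119,\ 123\\
(24,16)&191,\ 243&115,\ 117,\ 121\text{--}147\\
(22,18)&\le163,\ 175,\ 181,\ 187,\ 189,\ 193&\le153,\ 171,\ 189\\
(20,20)&\le171,\ 185,\ 189&\le171,\ 185,\ 189
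\end{array}$$
No row contains a pair with sum $362$.
\end{proof}

\subsection{Details of the proof: Case IV}

\begin{proposition}\label{pp:IV}
Case IV does not occur.
\end{proposition}
\begin{proof}
Let $W$ be the $26$-dimensional module of $F_4$. It is orthogonal and occurs in $\End(W)$, so
$$\chi(W)=\chi(\Lambda^2W)=0,\qquad\chi(\Sym^2W)=2.$$
Embed $F_4$ in $E_6$. Then $\mathfrak e_6=\g\oplus W$ and $V=W\oplus\C$, so $\chi(\mathfrak e_6)=0$ and $\chi(\End V)=4$. In terms of the invariants of $E_6$, this says that $\sum(78-f(g_i))=156$ and $\sum\tau(g_i)=50$.

By Corollary~\ref{co:involution}, $r=3$ and one of the elements, say $g_1$, is an involution whose eigenspaces on $V$ have dimensions $15$ and $12$. Its determinant is one, so on $W$ it has $d_{1,0}=14$ and $d_{-1,0}=12$. Since $\chi(W)=0$,
$$\dim W^{g_2}+\dim W^{g_3}=12.$$
The zero weight of $W$ has multiplicity two, so $d_{1,0}\ge2$ for every element. Hence $d_{1,1}(g_2)+d_{1,1}(g_3)\le8$. The right-hand side of \eqref{eq:adams} is then at least $4$, while the left-hand side is $2$.
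\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Applications}

\subsection{Tame $l$-adic sheaves}\label{sc:ladic}
Consider a tame irreducible $\overline{\mathbb Q}_l$-local system $\cL$ on an open subset of the line over an algebraically closed field of characteristic different from $l$. Assume that $H^1(\PP,j_*\End(\cL))=0$. The tame fundamental group is topologically generated by inertia generators with product one \cite[XIII.2.12]{SGA}. By the Euler--Poincar\'e formula, their images form an irreducible rigid tuple over $\overline{\mathbb Q}_l\simeq\C$. So Theorem~\ref{th:main} holds for $\cL$.

\subsection{Limits of middle convolution}
Twists and middle convolutions preserve irreducibility and rigidity \cite{Ka}. By Theorem~\ref{th:main}, no sequence of them leads from rank one to a monodromy group with a factor of type $F_4$, $E_6$, $E_7$, or $E_8$. Taking finite pullbacks, tensor products, and subquotients afterwards creates no new simple factors. In this sense, the construction of motives in \cite{DR} cannot be repeated for the larger exceptional groups.

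\subsection{Large representations of arbitrary groups}
The trace formula also applies to classical factors.

\begin{corollary}
In the setting of Proposition~\ref{pp:reduction}, suppose $\dim V_\lambda>2\dim\g$. Then each local monodromy of $\cL$ has a positive power that centralizes $\g$.
\end{corollary}
\begin{proof}
Here $2C(\lambda)<\iota$. By \eqref{eq:trace} and \eqref{eq:nss}, the members of the associated $\lambda$-rigid tuple are semisimple. Suppose one of them has infinite order. The Zariski closure of the group it generates contains a one-parameter subgroup, whose generator $H$ is scalar on each eigenspace. Then \eqref{eq:ss} gives $\sigma\ge\iota$, contrary to \eqref{eq:trace}.
\end{proof}

\section{Remarks}

\subsection{Rigidity inside the group}
For a dense tuple, cohomological rigidity inside the group is the single condition $\chi(\g)=0$. The tame local systems of \cite{Yu} satisfy it. Theorem~\ref{th:main} shows that those of types $E_7$ and $E_8$ are not rigid in any non-trivial irreducible representation.

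\subsection{Irregular and wild singularities}
Tameness enters the proof through \eqref{eq:EP}. In the presence of irregular or wild singularities, the Euler--Poincar\'e formula has additional terms, and there may be fewer than three singular points. Then \eqref{eq:f} fails, and no local monodromy need have a large centralizer. We make no claim in that setting. For wild rigid local systems of type $G_2$, see \cite{Ja}.

\end{document}
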